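\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fv}{{\mathfrak v}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eop}{\hfill$\square$\par\medskip}

\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\begin{document}

\begin{center}
{\Large\bf Log canonical thresholds, linkage and polar degrees}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip1cm

\begin{abstract}\noindent
We add a Cayley--Bacharach term to the Demailly--Pham bound for homogeneous ideals and deduce a sharp estimate for the polar degrees of a form. As a result, maximal polar quotients can be replaced by mean ones in Teissier's bound for the minimal exponent, for a class of singularities of any dimension that includes rational ones.
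\end{abstract}

\section{Introduction and statement of results}

Let $\fa$ be an ideal of codimension $l$ of germs at $0\in\C^n$, and let $|\fa|$ be the norm of a system of its generators. The singularity of the plurisubharmonic function $\log|\fa|$ is measured by the {\it log canonical threshold}
$$c(\fa)=\sup\{c>0:\ |\fa|^{-c}\in L^2_{loc}(0)\}$$
and by the Lelong numbers $e_j(\fa)$ of the currents $(dd^c\log|\fa|)^j$, $j\le l$. The latter are the multiplicities of the restrictions of $\fa$ to general $j$-planes. With $e_0=1$, one has
\begin{equation}\label{DP}
c(\fa)\ge\sum_{j=1}^l\frac{e_{j-1}(\fa)}{e_j(\fa)}.
\end{equation}
For $l=n$ this is the theorem of Demailly and Pham \cite{DP}, which refines \cite{dFEM}. Rashkovskii \cite{Ra} proved it for non-isolated plurisubharmonic singularities, and showed that the most singular locus is a manifold when the weaker bound $c\ge l\,e_l^{-1/l}$ is attained. Equality in (\ref{DP}) has recently been characterized in \cite{Ba} and \cite{Ph}.

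There is a parallel problem for a holomorphic function $f$ with an isolated critical point at $0$ and $f(0)=0$. Its {\it minimal exponent} $\alpha(f)$ satisfies $c(f)=\min\{\alpha(f),1\}$, and exceeds $1$ exactly for rational singularities. The numbers $\mu^{(j)}=e_j(J_f)$, where $J_f$ is the Jacobian ideal, are the Milnor numbers of $f$ on general $j$-planes \cite{T1}. If $\theta_j$ is the largest polar quotient of $f$ on such a plane, then
\begin{equation}\label{DM}
\alpha(f)\ge\sum_{j=1}^n\frac1{1+\theta_j}.
\end{equation}
This was asked by Teissier \cite{T3} and, after work of Loeser \cite{Lo} and Elduque--Musta\c t\u a \cite{EM}, proved by Dirks and Musta\c t\u a \cite{DM}. Kim \cite{Ki} derived from (\ref{DP}) the same lower bound for $c(\m J_f)$, where $\m$ is the maximal ideal.

The ratio $\mu^{(j)}/\mu^{(j-1)}$ is a weighted mean of the polar quotients. So the true counterpart of (\ref{DP}) would be the stronger inequality
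\begin{equation}\label{M}
\alpha(f)\ge M(f):=\sum_{j=1}^n\frac{\mu^{(j-1)}}{\mu^{(j-1)}+\mu^{(j)}},
\end{equation}
which is an equality for $f=\sum x_j^{d_j}$. Combining (\ref{DP}) with the estimate $\alpha(f)\ge c(f,J_f^2)$ of \cite{CKM} gives (\ref{M}) up to a factor $2$.

We do not settle (\ref{M}) in general. We prove it for a class of singularities whose tangent cones are singular along varieties that need not be complete intersections. The proof rests on two inequalities for homogeneous ideals, Theorems~\ref{th1} and~\ref{th2}, which are our main results.

\medskip

Let $S=\C[x_1,\dots,x_n]$ and $\m=(x_1,\dots,x_n)$. For a nonzero homogeneous ideal $\fb\subset\m$, put
$$h(\fb)=\limsup_{k\to\infty}\frac{n!}{k^n}\sum_{m\ge1}\dim(\fb^m)_k .$$
This is $n$ times the expected order of vanishing used in K-stability \cite{FO}. Suppose $\fb$ is generated by forms of one degree $\delta$, and let $\gamma_j(\fb)$ be the projective degrees of the rational map they define on $\PP^{n-1}$. In analytic terms, $\gamma_j(\fb)$ is the Lelong number of the part of $(dd^c\log|\fb|)^j$ carried outside the zero set of $\fb$. Then
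\begin{equation}\label{hg}
h(\fb)=\sum_{j=0}^{n-1}\frac{\gamma_j(\fb)}{\delta^{j+1}}.
\end{equation}
Here $\gamma_j\le\delta^j$, with equality for $j<\codim\fb$. Thus the first terms of (\ref{hg}) make up the right-hand side of (\ref{DP}), and the remaining ones are new contributions of a non-isolated singularity. We write $\cJ(\fb^s)$ for the multiplier ideals \cite{La}.

\begin{theo}\label{th1}
Let a homogeneous ideal $\fb\subset\m$ contain forms $g_1,\dots,g_l$ of degree $\delta$ such that $g_1,\dots,g_l,x_{l+1},\dots,x_n$ have no common zero except $0$. Then
$$\m^k\subset\cJ(\fb^s)+(x_{l+1},\dots,x_n)$$
for every $s>0$ and every integer $k\ge0$ with $k>\delta\,(s-h(\fb))$.
\end{theo}

The case $k=0$ says that $c(\fb)\ge h(\fb)$, a form of the K-semistability of projective space. With $l/\delta$ in place of $h(\fb)$, the inclusion follows from the restriction theorem. The point is that the two estimates add up.

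In particular, let $l=\codim\fb$ and $c=c(\fb)$. The $l$-codimensional part of the zero set of $\cJ(\fb^c)$ then has degree at most $\binom{l+\lfloor\delta(c-h(\fb))\rfloor}{l}$. If it is nonempty and $c<h(\fb)+1/\delta$, it is a linear space. This is a homogeneous version of the test in \cite{Ra} that does not require equality. What we shall use is the following consequence.

\begin{cor}\label{link}
Let $\fg$ be generated by a regular sequence of $l$ forms of degree $\delta$, let $\Delta\notin\fg$ be a form, and let $\fb$ be a homogeneous ideal with $\fg\subset\fb\subset(\fg:\Delta)$. Then
$$\delta\,h(\fb)\le l+\deg\Delta .$$
\end{cor}

For $\fb=\m$ this is Macaulay's bound for the degree of the socle, the algebraic form of the Cayley--Bacharach theorem, and equality holds.

\medskip

Now fix $d\ge2$. The {\it polar degrees} of a nonzero form $F$ of degree $d$ are the numbers $\gamma_j(J_F)$. Set
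$$P(F)=\sum_{j=0}^{n-1}\frac{\gamma_j(J_F)}{(d-1)^j}=(d-1)\,h(J_F)\le n .$$

Call a nonzero homogeneous ideal $I\subset\m$ {\it admissible} if it is generated in degrees less than $d$ and either is principal or satisfies $c(I)=\codim I$. The last condition is the one studied by de Fernex and Ein \cite{dFE}. It holds for linear subspaces, for log canonical complete intersections, and for the ideal of maximal minors of a generic matrix \cite{Do}.

A {\it weight} is given by admissible ideals $I_1,\dots,I_m$ and numbers $\varepsilon_i>0$. We put
$$w(u)=\sum_i\varepsilon_i\ord_{I_i}(u),\qquad |w|=\sum_i\varepsilon_i\codim I_i,$$
where $\ord_I(u)=\max\{k:u\in I^k\}$. Let $V_w\subset S_d$ be spanned by the products $u_1\cdots u_k$ of forms of degrees less than $d$ with $\sum w(u_j)\ge1$. No transversality between the $I_i$ is required.

\begin{theo}\label{th2}
For every weight $w$ and every nonzero $F\in V_w$,
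$$P(F)\le d\,|w| .$$
In particular, $P(F)\le dr/a$ if $F\in I^a$ for an admissible ideal $I$ of codimension $r$.
\end{theo}

The bound is attained by $x_1^d+\dots+x_r^d$ and by $x_1^{d-1}x_2$. When the $I_i$ are generated by coordinates, $w$ is a weight in the sense of Hilbert and Mumford.

The difficulty lies with curved varieties. If $F\in I^a$ and $a\ge2$, then $J_F\subset I^{a-1}$, which gives only $P(F)\le(d-1)r/(a-1)$. For $a=2$ and large $d$, this is almost twice the required bound. For a linear subspace one gains from the derivatives along it, which stay in $I^a$. For a curved variety there may be no such derivatives. We replace them by Lagrange multipliers. This leads to a linkage in which $\deg\Delta$ is exactly half the socle degree, and Corollary~\ref{link} then gives the sharp constant.

\begin{theo}\label{th3}
Let $2\le d<D$.
\begin{enumerate}
\item[(i)] If $F$ is a nonzero form of degree $d$ and $f=F+O(|x|^D)$ has an isolated critical point, then
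$$M(f)\le\frac nD+\Big(\frac1d-\frac1D\Big)P(F).$$
\item[(ii)] Let $V\subset V_w$ be a nonzero linear system whose base scheme in $\PP^{n-1}$ has log canonical threshold at least $\min\{|w|,n/d\}$. Then $f=F+G$ satisfies {\rm(\ref{M})} for general $F\in V$ and $G\in S_D$.
\end{enumerate}
\end{theo}

\begin{cor}\label{ex}
Let an ideal $I$ generated in degree $\delta$ define a subscheme $Z\subset\PP^{n-1}$ of codimension $r$ such that $(\PP^{n-1},rZ)$ is log canonical; for instance, let $Z$ be smooth. Let $a\ge1$ and $D>d\ge\max\{a\delta,\delta+1\}$. Then $f=F+G$ satisfies {\rm(\ref{M})} for general $F\in(I^a)_d$ and $G\in S_D$.
\end{cor}

For example, $F$ can be a general quadratic form in the maximal minors of a generic $\delta\times(\delta+r-1)$ matrix. The proof gives $\alpha(f)\ge r/2$ in this case, so these singularities are rational for $r\ge3$ and their minimal exponents are unbounded.

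\section{Proofs}

We need three known results. In the first, $\ini$ refers to any monomial order and ${\bf1}=(1,\dots,1)$.

\begin{lem}\label{init}{\rm(\cite{Ho}, \cite{dF})}
Let $\fa\subset S$ be a homogeneous ideal and let $\Gamma$ be the Newton polyhedron of $\ini\fa$. If $\beta+{\bf1}$ is an interior point of $s\Gamma$, then $x^\beta\in\ini\cJ(\fa^s)$.
\end{lem}

Indeed, $x^\beta\in\cJ((\ini\fa)^s)$ by Howald's formula. Take a weight vector that gives the initial ideals of both $\fa$ and $\cJ(\fa^s)$, and let ${\mathfrak A}\subset S[\tau]$ be the corresponding flat degeneration of $\fa$. It is a product over $\tau\ne0$, so $\cJ({\mathfrak A}^s)$ lies in the flat degeneration of $\cJ(\fa^s)$. Now apply the restriction theorem to $\{\tau=0\}$.

\begin{lem}\label{trace}{\rm\cite{SS}}
Let $T$ be a polynomial ring and let $B=T[x_1,\dots,x_r]/(g_1,\dots,g_r)$ be finite and free over $T$. Then $\operatorname{Hom}_T(B,T)$ is a free $B$-module with one generator $\sigma$ such that $\Tr_{B/T}=\det(\partial g_i/\partial x_j)\,\sigma$.
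\end{lem}

\begin{lem}\label{general}{\rm\cite{CKM}}
If polynomials $f_1,\dots,f_N\in\m^2$ generate an $\m$-primary ideal $\fa$, then a general linear combination $f$ of them satisfies $\alpha(f)\ge c(\fa)$.
\end{lem}

\noindent{\it Proof of Theorem~\ref{th1}.}
As in \cite{dFEM}, we degenerate to monomial ideals. Use the reverse lexicographic order, and write $x''=(x_{l+1},\dots,x_n)$ and $\bar S=S/(x'')$. Put
$$W_j=\sum_{m\ge1}\dim(\fb^m)_j,\qquad N_j=\frac jn\dim S_j,$$
so that $\limsup W_j/N_j=h(\fb)$. Choose a basis of $S_j$ compatible with the subspaces $(\fb^m)_j$ and having distinct initial monomials. The product of its elements (a basis type divisor of \cite{FO}) lies in $\fb^{W_j}$ and has initial monomial $(x_1\cdots x_n)^{N_j}$.

Let $x^\beta$ be a monomial of degree $k$ in $x_1,\dots,x_l$. The ring $\bar S$ is generated over $\C[g_1,\dots,g_l]$ by forms of degree at most some $C$. Hence $x^{N_j\beta}$ is congruent modulo $(x'')$ to a form of the same degree lying in $\fb^{m'}$, with $m'\ge(N_jk-C)/\delta$. By the choice of the order, $x^{N_j\beta}$ is the initial monomial of that form. Multiplying, we obtain
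$$x^{N_j(\beta+{\bf1})}\in\ini(\fb^m),\qquad m=W_j+m'.$$

Since $h(\fb)+k/\delta>s$, we have $m>sN_j$ for a suitable $j$. Then $\beta+{\bf1}$ is interior to $s/m$ times the Newton polyhedron of $\ini(\fb^m)$, and Lemma~\ref{init} gives $x^\beta\in\ini\cJ(\fb^s)$. So every monomial of $\bar S_k$ is the initial monomial of a form in $\cJ(\fb^s)$, and the images of these forms span $\bar S_k$. \eop

\noindent{\it Proof of Corollary~\ref{link}.}
Choose linear coordinates so that $A=S/(\fg,x'')$ is Artinian. The associated primes of $\fg$ have height $l$. At each of them $\fb$ has a reduction with at most $l$ generators, so $\cJ(\fb^l)\subset\fb$ there by Skoda's theorem \cite[\S9.6]{La}. Therefore $\Delta\cJ(\fb^l)\subset\fg$.

Suppose $\delta\,h(\fb)>l+\deg\Delta$. Theorem~\ref{th1} applies with $s=l$ and $k=\max\{0,\,l(\delta-1)-\deg\Delta\}$, and gives
$$\m^k\Delta\subset\fg+(x'')\Delta .$$
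The sequence $x''$ is regular on $S/\fg$, so the associated graded ring of $S/\fg$ with respect to $(x'')$ is $A[x'']$. The initial form of $\Delta$ in this ring has a nonzero homogeneous coefficient $\Delta_0\in A$. It satisfies $\deg\Delta_0\le\deg\Delta$ and $\m^k\Delta_0=0$. This is absurd if $k=0$. If $k>0$, then $k+\deg\Delta_0\le l(\delta-1)$, which is impossible as well, because $A$ is Gorenstein with socle in degree $l(\delta-1)$. \eop

We next record a standard computation.

\begin{lem}\label{hilb}
Let $\fb$ be generated in degree $\delta$. Then the upper limit defining $h(\fb)$ is a limit and {\rm(\ref{hg})} holds. For $E>\delta$, the ideal $\fq=\fb+\m^E$ satisfies
$$e_{j+1}(\fq)=E\,e_j(\fq)-(E-\delta)\gamma_j(\fb),\qquad 0\le j<n.$$
\end{lem}

\noindent{\it Proof.}
The $\gamma_j$ are the multidegrees of the graph of the rational map, whose bigraded coordinate ring is the Rees algebra. Thus, for $m$ and $k$ larger than a constant, $\dim(\fb^m)_{\delta m+k}$ is a polynomial with leading part
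$$\sum_{j=0}^{n-1}\gamma_j\,\frac{m^j\,k^{n-1-j}}{j!\,(n-1-j)!}.$$
Summation over $m$, with $\delta m+k$ fixed, gives the first assertion.

The ideal $\fq^m$ is zero in degrees below $\delta m$ and contains all forms of degree at least $Em$. For $1\le i\le m$, it coincides with $\fb^i$ in the $E-\delta$ consecutive degrees starting at $\delta i+E(m-i)$. Summation over $i$ gives
$$e_n(\fq)=E^n-(E-\delta)\sum_{j=0}^{n-1}\gamma_jE^{n-1-j}.$$
The same formula applies on a general $j$-plane, where the projective degrees are $\gamma_0,\dots,\gamma_{j-1}$. The recursion follows. \eop

For Theorem~\ref{th2} we extend $h$ to filtrations of a polynomial ring $R$ whose variables have positive integer degrees. A {\it filtration} $\varphi$ will mean a decreasing real filtration of each $R_k$, identified with its order function, such that $\varphi(1)=0$ and $\varphi(gg')\ge\varphi(g)+\varphi(g')$. Negative values are allowed. In all our cases $|\varphi|\le Ck$ on $R_k\setminus\{0\}$. Let $W_k(\varphi)$ be the sum of the values of $\varphi$ on a compatible basis of $R_k$, and put
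$$h_z(\varphi)=(1-z)\,\frac{\sum_kW_k(\varphi)z^k}{\sum_k(\dim R_k)z^k},\qquad 0<z<1.$$
For a homogeneous ideal, write $h_z(\fb)=h_z(\ord_\fb)$. The functional $h_z$ is monotone and positively homogeneous, and it has the following properties.
\begin{enumerate}
\item[(a)] For the standard grading, $\limsup_{z\to1}h_z(\fb)\le h(\fb)$. If $h(\fb)$ is given by a limit, then $h_z(\fb)\to h(\fb)$.
\item[(b)] The number $h_z(\fb)$ is unchanged when $\fb$ is extended to a graded polynomial ring that is free over $R$.
\item[(c)] Suppose $\varphi$ comes from a second grading, in which variables of degrees $\delta_a$ have weights $w_a$. Then $h_z(\varphi)=\sum w_a\kappa(\delta_a)$, where $\kappa(\delta)=(1-z)z^\delta/(1-z^\delta)$ tends to $1/\delta$ as $z\to1$.
\item[(d)] Given $\varphi$ and $\psi$, there is a filtration $\varphi\boxplus\psi\ge\varphi+\psi$ such that $h_z(\varphi\boxplus\psi)=h_z(\varphi)+h_z(\psi)$.
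\end{enumerate}
Only (d) needs comment. The subspaces $\sum_t\{\varphi\ge t\}\cap\{\psi\ge\lambda-t\}$, indexed by $\lambda$, define a multiplicative filtration. Two filtrations of a vector space have a common compatible basis, and on such a basis the new order function equals $\varphi+\psi$. This construction is familiar from K-stability.

The next lemma is the central step.

\begin{lem}\label{key}
Let $I$ be an admissible ideal of codimension $r$, with minimal homogeneous generators $u_1,\dots,u_N$. Grade $S[\eta_1,\dots,\eta_N]$ by $\deg\eta_b=d-\deg u_b$, and let
$$\widehat I=(u_1,\dots,u_N,\,p_1,\dots,p_n),\qquad p_j=\sum_b\eta_b\,\partial_ju_b,$$
be the Jacobian ideal of the Cayley form $\sum\eta_bu_b$. Then
$$\limsup_{z\to1}h_z(\widehat I)\le\frac{dr}{d-1}.$$
\end{lem}

\noindent{\it Proof.}
Suppose first that $I=(u)$ with $\deg u=\delta$. Then $\widehat I\subset(u,\eta)$, and by (b) and (c) the upper limit is at most $1/\delta+1/(d-\delta)\le d/(d-1)$.

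Now let $c(I)=r$. By (b) we may add a variable to $S$, so that $r<n$. We may also substitute $\eta_b=y_b^{d-\deg u_b}$ and work in the standard graded ring $S[y]$.

The fibre of the zero set of $\widehat I$ over a point $x\in V(I)$ has codimension equal to the rank of $(\partial_ju_b(x))$. The same is true for the scheme of $1$-jets of $V(I)$. That scheme has codimension at least $2c(I)$ by Musta\c t\u a's theorem \cite{Mu}. Hence
\begin{equation}\label{codim}
\codim\widehat I\ge2r .
\end{equation}
Let $Z$ be the union of the $r$-codimensional components of $V(I)$. By (\ref{codim}), the rank above equals $r$ at the generic points of $Z$, and the scheme defined by $I$ is smooth there.

Choose general forms $g_1,\dots,g_r\in I_{d-1}$. They form a regular sequence and generate $I$ at the generic points of $Z$. Put $B=S/(g_1,\dots,g_r)$. For an $r$-element set $K\subset\{1,\dots,n\}$, let
$$M_K=\det(\partial_jg_i)_{1\le i\le r,\ j\in K},\qquad \deg M_K=r(d-2).$$
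Make a general linear change of the variables $x$, which does not affect $\widehat I$. Then $B$ is finite and free over $T=\C[x_j:j\notin K]$ for every $K$, and $M_{\{1,\dots,r\}}$ does not vanish identically on $Z$.

Let $\pi$ be the idempotent of the total ring of fractions of $B$ that equals $1$ on $Z$ and $0$ on the other components. For $b\in B$, the element $\pi b$ is integral over $T$, so $\Tr(\pi b)\in T$. By Lemma~\ref{trace}, the functional $b\mapsto\Tr(\pi b)$ equals $\pi M_K\sigma$ and is a $B$-multiple of $\sigma$. Thus $\pi M_K\in B$. Represent it by a form $\Delta_K$ of degree $r(d-2)$, and put $\Delta=\Delta_{\{1,\dots,r\}}$.

We claim that in $B[y]$,
\begin{equation}\label{cramer}
\Delta_K\,I=0,\qquad \Delta\,p_j=\sum_{i=1}^r\pm\Delta_{K(i,j)}\,p_i\quad(j>r),
\end{equation}
where $K(i,j)$ is obtained from $\{1,\dots,r\}$ by replacing $i$ with $j$. Since $B$ has no embedded primes, this can be checked at its minimal primes. Off $Z$, all the $\Delta_K$ vanish. At a generic point of $Z$ we have $I=0$ and $\Delta_K=M_K$, and the covector $(p_j)=\sum\eta_b\,du_b$ lies in the span of $dg_1,\dots,dg_r$. So the second relation is Cramer's rule.

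The forms $p_1,\dots,p_r$ are general linear combinations of the original $p_j$. By (\ref{codim}), their zeros on $V(I)\times\C^N$ have codimension at least $2r$ in $\C^{n+N}$. Take general $b_1,\dots,b_r\in I_{d-1}$ and set
$$\fg=(g_1,\dots,g_r,\ p_1+b_1,\dots,p_r+b_r)\subset\widehat I .$$
Since $I_{d-1}$ has no base points off $V(I)$, the zeros of $\fg$ have codimension at least $2r$ there as well. So $\fg$ is generated by a regular sequence of $2r$ forms of degree $d-1$.

By (\ref{cramer}), $\Delta\widehat I\subset\fg$. Also $\Delta\notin\fg$, because $\fg$ vanishes on $Z\times\{0\}$ and $\Delta$ does not. Corollary~\ref{link} gives
$$(d-1)\,h(\widehat I)\le2r+r(d-2)=dr,$$
and (a) completes the proof. \eop

\noindent{\it Proof of Theorem~\ref{th2}.}
Write $F=\Phi(u)$, where the $u_a$ are forms of degrees between $1$ and $d-1$. We take $\Phi$ homogeneous for these degrees, with every monomial of weight at least $1$ for the weights
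$$w_a=\sum_i\varepsilon_ik_{ia},\qquad k_{ia}=\ord_{I_i}(u_a).$$
For each $i$, append to the list the minimal generators $u_b$ of $I_i$, indexed by a new set $L_i$. They do not occur in $\Phi$. For $b\in L_i$ put $k_{ib}=1$ and $k_{i'b}=0$ when $i'\ne i$, so that $w_b=\varepsilon_i$. In all cases $u_a\in I_i^{k_{ia}}$.

Let $R=S[\eta]$, with one variable $\eta_a$ of degree $d-\deg u_a$ for each member of the enlarged list. Put $\kappa_a=\kappa(\deg\eta_a)$ and $p_j=\sum_a\eta_a\partial_ju_a$. We first construct, for each $i$, a filtration $\varphi_i$ of $R$ such that
\begin{equation}\label{phi}
\varphi_i(x_j)\ge0,\quad\varphi_i(u_a)\ge k_{ia},\quad\varphi_i(\eta_a)\ge-k_{ia},\quad\varphi_i(p_j)\ge0,
\end{equation}
\begin{equation}\label{hphi}
h_z(\varphi_i)=h_z(\widehat I_i)-\sum_ak_{ia}\kappa_a .
\end{equation}

For $a\notin L_i$, the Leibniz rule gives a homogeneous decomposition
$$du_a=\sum_{b\in L_i}C_{ab}\,du_b+\omega_a,$$
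where $C_{ab}\in I_i^{k_{ia}-1}$ and the coefficients of $\omega_a$ lie in $I_i^{k_{ia}}$. If $k_{ia}=0$, we take $C_{ab}=0$. Replace the variables $\eta_b$, $b\in L_i$, by $\eta_b'=\eta_b+\sum_{a\notin L_i}C_{ab}\eta_a$. Then
$$\sum_jp_j\,dx_j=\sum_{b\in L_i}\eta_b'\,du_b+\sum_{a\notin L_i}\eta_a\omega_a .$$
Form $\widehat I_i$ with the variables $\eta_b'$ and extend it to $R$. Let $\chi_i$ be the grading with weight $0$ on $x$, weight $-1$ on $\eta_b'$, and weight $-k_{ia}$ on $\eta_a$ for $a\notin L_i$. The filtration $\varphi_i=\chi_i\boxplus\ord_{\widehat I_i}$ satisfies (\ref{phi}), as one sees term by term in the formulas for $\eta_b$ and $p_j$. It satisfies (\ref{hphi}) by (b), (c) and (d).

Now let
$$\psi=\deg_\eta\boxplus\,\varepsilon_1\varphi_1\boxplus\dots\boxplus\varepsilon_m\varphi_m,$$
with any bracketing, where $\deg_\eta$ is the grading with weight $1$ on each $\eta_a$ and $0$ on $x$. By (\ref{phi}),
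$$\psi(x_j)\ge0,\quad\psi(u_a)\ge w_a,\quad\psi(\eta_a)\ge1-w_a,\quad\psi(p_j)\ge1.$$
The homogeneous elements $\zeta_a=\eta_a-(\partial_a\Phi)(u)$ also satisfy $\psi(\zeta_a)\ge1-w_a$, and $R=S[\zeta]$. Let $\chi\ge0$ be the grading with weight $w_a$ on $\zeta_a$ and $0$ on $x$. Then $\psi\boxplus\chi$ is nonnegative on the $x_j$, and is at least $1$ on all $\zeta_a$ and $p_j$. It therefore dominates the order function of the ideal $(p,\zeta)$.

By the chain rule, $p_j=\partial_jF+\sum_a\zeta_a\partial_ju_a$. So $(p,\zeta)=J_FR+(\zeta)$, and $h_z$ of this ideal is $h_z(J_F)+\sum\kappa_a$. Consequently,
$$h_z(J_F)+\sum_a\kappa_a\ \le\ \sum_a\kappa_a+\sum_i\varepsilon_i\Big(h_z(\widehat I_i)-\sum_ak_{ia}\kappa_a\Big)+\sum_aw_a\kappa_a .$$
All the terms with $\kappa_a$ cancel, leaving $h_z(J_F)\le\sum\varepsilon_ih_z(\widehat I_i)$. As $z\to1$, Lemmas~\ref{hilb} and~\ref{key} give $(d-1)h(J_F)\le d\,|w|$.

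The last assertion is the case $w=\ord_I/a$. \eop

\noindent{\it Proof of Theorem~\ref{th3}.}
(i) Let $\fq=J_F+\m^{D-1}$, $e_j=e_j(\fq)$ and $\gamma_j=\gamma_j(J_F)$. Since $\fq\subset\m^{d-1}$, the numbers $q_j=\gamma_j/e_j$ satisfy $0\le q_j\le\gamma_j/(d-1)^j\le1$. By Lemma~\ref{hilb} and convexity in $q_j$,
\begin{equation}\label{chord}
\frac{e_j}{e_j+e_{j+1}}=\frac1{D-(D-d)q_j}\le\frac1D+\Big(\frac1d-\frac1D\Big)\frac{\gamma_j}{(d-1)^j}.
\end{equation}

It remains to compare $M(f)$ with the sum of the left-hand sides. Put $a_j=\log(e_j/e_{j-1})$ and $b_j=\log(\mu^{(j)}/\mu^{(j-1)})$. These numbers are nonnegative, and $(b_j)$ is nondecreasing by Teissier's inequalities \cite{T2}. As $J_f\subset\fq$, all the partial sums of $(b_j-a_j)$ are nonnegative. The function $\rho(t)=1/(1+\exp t)$ is convex and decreasing for $t\ge0$. Summation by parts therefore gives
$$\sum_j\rho(a_j)-\sum_j\rho(b_j)\ge\sum_j\big(-\rho'(b_j)\big)(b_j-a_j)\ge0 .$$
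Since $M(f)=\sum\rho(b_j)$, assertion (i) follows from (\ref{chord}).

(ii) Put $c=\min\{|w|,n/d\}$ and $\fa=(V)+\m^D$. The general member $f=F+G$ has an isolated critical point by Bertini's theorem. Theorem~\ref{th2} and (i) give
$$M(f)\le\frac nD+\Big(1-\frac dD\Big)c .$$
By Lemma~\ref{general}, it suffices to show that $c(\fa)$ is at least the right-hand side.

On the blow-up $Y$ of the origin, with exceptional divisor $E$, the system $V$ generates ${\mathcal O}(-dE)\,\fv$. Here $\fv$ is the pull-back of the base ideal on $\PP^{n-1}$. Locally $Y$ is the product of a line and an open subset of $\PP^{n-1}$, so $(Y,E,\fv^c)$ is log canonical. Let $v$ be a divisorial valuation centered at $0$, and put $t=v(\m)$. Its log discrepancy over $\C^n$ then satisfies
\begin{equation}\label{disc}
A(v)\ge nt+c\,v(\fv).
\end{equation}
If $v(\fa)=1$, then $t\ge1/D$ and $v(\fv)\ge1-dt$. Hence
$$A(v)\ge c+(n-dc)\,t\ge c+\frac{n-dc}D,$$
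as required. \eop

\noindent{\it Proof of Corollary~\ref{ex}.}
The base scheme of $V=(I^a)_d$ has threshold $r/a$. If $r/a\ge n/d$, apply Theorem~\ref{th3} with $w=\ord_\m/d$.

Otherwise $n>dr/a\ge\delta r$. Inequality (\ref{disc}) for the system $I_\delta$, with $r$ in place of $c$, gives $A(v)\ge r\,v(I)$. So $c(I)=r$, the ideal $I$ is admissible, and Theorem~\ref{th3} applies with $w=\ord_I/a$. \eop

\end{document}
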